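\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Scaling limits of quadrangulations coded by alpha-gamma trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We put random walk labels on a plane alpha-gamma tree with $n$ leaves and apply the Cori--Vauquelin--Schaeffer bijection. For all $0<\gamma\le\alpha<1$, we prove that the resulting quadrangulations, scaled by $n^{\gamma/2}$, converge along the full sequence in the Gromov--Hausdorff topology, and we identify the limit. This extends the uniqueness theorem of Le Gall and Miermont to a two-parameter family of spaces, of Hausdorff dimension $2/\gamma$, that contains the Brownian sphere. The proof rests on the growth rule. It uses no re-rooting invariance, no Galton--Watson structure and no enumeration of maps.

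\emph{AMS 2020 subject classifications: 60J80, 60D05, 60F17.}
\end{abstract}

\section{Introduction}

The \emph{alpha-gamma model} of Chen, Ford and Winkel \cite{CFW} is a family of Markov branching trees grown one leaf at a time. It includes R\'emy's uniform binary trees ($\alpha=\gamma=1/2$), Ford's trees \cite{For} ($\gamma=\alpha$) and the trees sampled from stable trees ($\gamma=1-\alpha$). We fix $0<\gamma\le\alpha<1$ and work with a plane version, close to the semi-planar model of S\o rensen \cite{Sor}. A \emph{gap} is a corner between two consecutive children of a vertex, and a \emph{site} is an edge or a gap. The tree $T_1$ is a single edge from the root to a leaf, and $T_{n+1}$ is obtained from $T_n$ as follows.
\begin{enumerate}
\item[(i)] Leaf edges have weight $1-\alpha$, inner edges have weight $\gamma$, and gaps keep the weight they were created with. One site is picked proportionally to its weight.
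\item[(ii)] If it is an edge, it is subdivided, and a new leaf is attached to the new vertex, on the left or right according to a fair coin. The new gap has weight $\alpha-\gamma$.
\item[(iii)] If it is a gap, a new leaf is attached in it. The left part of the gap inherits the weight and the right part has weight $\alpha$.
\end{enumerate}
The gaps at a vertex with $k$ children have total weight $(k-1)\alpha-\gamma$, so forgetting the order gives the model of \cite{CFW}. There it is shown that $n^{-\gamma}T_n$ converges to a self-similar continuum random tree.

A main use of continuum trees is to build random surfaces. Give the root of $T_n$ label $0$, and let the label increments along the edges be independent and uniform on $\{-1,0,1\}$. Join each corner to the next corner in cyclic contour order whose label is smaller by one, or to an extra vertex if there is none. The new edges form a quadrangulation $Q_n$ of the sphere. This is the Cori--Vauquelin--Schaeffer bijection, see \cite{CS}.

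Applied to uniform plane trees, this construction gives uniform quadrangulations. A candidate for their scaling limit was proposed by Marckert and Mokkadem \cite{MM}, and subsequential limits were studied by Le Gall \cite{LG07}. Le Gall \cite{LG13} and Miermont \cite{Mie} then proved that the limit is unique; it is the \emph{Brownian sphere}. Both proofs use exact computations and the invariance of the map under re-rooting at a uniform point. This invariance is lost when the law of the tree is changed. For stable Galton--Watson trees, Archer, Carrance and M\'enard \cite{ACM} obtained subsequential limits and their dimension, showed that the extra vertex is not a typical point, and conjectured uniqueness. Alpha-gamma trees raise a further difficulty: in general they are not conditioned Galton--Watson trees, so the excursion theory of L\'evy snakes is not available.

In this paper, we prove convergence of $Q_n$ for all parameters. Let $C_n(s)$ and $\ell_n(s)$ be the height and label at time $s$ of the contour of $T_n$, run at constant speed over $[0,1]$. Let $d_n(s,s')$ be the distance in $Q_n$ between the vertices visited at times $s$ and $s'$. All three are linearly interpolated.

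\begin{prop}\label{snake}
We have $(n^{-\gamma}C_n,n^{-\gamma/2}\ell_n)\to(H,Z)$ in distribution for the uniform topology. Here $H$ codes an $\bR$-tree $(\cT,d_H)$, a multiple of the alpha-gamma tree of \cite{CFW}. Given $H$, the process $Z$ is continuous, centred and Gaussian, with $Z_0=0$ and $\bE((Z_s-Z_{s'})^2\,|\,H)=\frac23d_H(s,s')$.
\end{prop}

For $s\le s'$ set
$$D^\circ(s,s')=D^\circ(s',s)=Z_s+Z_{s'}-2\max\Big(\min_{[s,s']}Z,\min_{[0,s]\cup[s',1]}Z\Big).$$
Let $D^*$ be the largest pseudo-metric on $[0,1]$ that is bounded by $D^\circ$ and vanishes where $d_H$ vanishes. Denote the quotient metric space by $\cS^{\alpha,\gamma}$. Then $\cS^{1/2,1/2}$ is a multiple of the Brownian sphere.

\begin{theo}\label{main}
For all $0<\gamma\le\alpha<1$, jointly with the convergence in Proposition \ref{snake}, we have $n^{-\gamma/2}d_n\to D^*$ in distribution for the uniform topology. In particular,
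$$\frac{Q_n}{n^{\gamma/2}}\to\cS^{\alpha,\gamma}\qquad\mbox{in distribution, in the Gromov--Hausdorff sense.}$$
\end{theo}

The nature of the limit changes at $\gamma=2/3$. As in \cite{CLM}, define the \emph{cactus} distance $D^{\rm cac}(s,s')=Z_s+Z_{s'}-2\min_{[[s,s']]}Z$, where $[[s,s']]$ is the path in $\cT$.

\begin{prop}\label{geom}
The following hold a.s.
\begin{enumerate}
\item[\rm(a)] If $\gamma\ge2/3$, then $D^*=D^{\rm cac}$, so that $\cS^{\alpha,\gamma}$ is an $\bR$-tree.
\item[\rm(b)] If $\gamma<2/3$, then $\cS^{\alpha,\gamma}$ is not an $\bR$-tree.
\item[\rm(c)] The Hausdorff dimension of $\cS^{\alpha,\gamma}$ is $2/\gamma$.
\end{enumerate}
\end{prop}

We do not determine the homeomorphism type in case (b). Also, for $\gamma=1-\alpha<1/2$ our order at branch points is not the uniform one, so Theorem \ref{main} concerns different spaces from the conjecture of \cite{ACM}.

The substance of Theorem \ref{main} is that, for $\gamma<2/3$, discrete paths cannot be asymptotically shorter than $D^*$. We show that the $D^*$-distance between the ends of any limit of discrete paths is at most the total variation of the labels along it. Differentiation reduces this to paths with constant or monotone labels. Paths with constant label are stopped by subtrees that we call walls. A monotone path can be compared with a greedy path that does not anticipate the tree ahead of it, and a subtree ahead of the greedy path can be resampled into a wall.

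Several of our tools have precedents. Cutting along geodesics to the extra vertex is taken from \cite{LG13}, and limits of sets of paths from Aizenman and Burchard \cite{AB}. The construction of walls is related to the renormalisation of widths in causal maps by Curien, Hutchcroft and Nachmias \cite{CHN}. Proving a Lipschitz bound first and improving it by local modifications is the strategy of Gwynne and Miller \cite{GM} for Liouville quantum gravity, and such modifications go back to van den Berg and Kesten \cite{BK}.

Section 2 sets up the decomposition into blocks, proves Proposition \ref{snake} and settles the case $\gamma\ge2/3$. Section 3 constructs limits of paths and walls. Section 4 proves Theorem \ref{main} for $\gamma<2/3$, and Section 5 completes the proof of Proposition \ref{geom}.

\section{Blocks of alpha-gamma trees}

\subsection{Growth in continuous time and the proof of Proposition \ref{snake}}

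Let each site ring at a rate equal to its weight. It is then replaced by its \emph{children}. An edge is replaced by a lower inner edge, an upper edge of its own kind, a leaf edge and a gap. A gap is replaced by a gap, a leaf edge and a gap. Gaps of weight zero are ignored. We allow an initial site of any type and index sites by words $w$ in four letters, of \emph{generation} $|w|$. Site $w$ has a birth time $\beta_w$ and a \emph{scale} $r_w=e^{-\gamma\beta_w/2}$.

The \emph{block} $B_w(t)$ consists of the edges at time $t$ that descend from $w$. A leaf block or gap block is attached to the rest of the tree at one vertex, its \emph{end}, and occupies one contour interval, its \emph{side}. An inner block has two ends joined by a \emph{spine}, and two sides. The endpoints of the sides are the \emph{ports} of the block. Blocks are \emph{disjoint} if neither word is a prefix of the other. Given their types and birth times, disjoint blocks are independent.

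Let $\omega_w(t)$ be the oscillation of the labels on $B_w(t)$.

\begin{lemm}\label{moment}
For all large $p$ there is $C_p$ such that $\bE\sum_{|w|=j}(e^{-\gamma t/2}\omega_w(t))^p\le C_p2^{-j}$ for all $j$ and $t$. The same holds for the tree diameters of the blocks, multiplied by $e^{-\gamma t}$.
\end{lemm}
\begin{proof}
For a site $v$ born by time $t$, let $Y_v$ be the label increment along the spine if $v$ is inner, and $Y_v=1$ otherwise. Put $Y_v=0$ for all other words. The number of spine edges is a Yule process of rate $\gamma$, so $\bE(|Y_v|^p\,|\,\beta_v)\le Ce^{\gamma tp/2}r_v^p$. All weights are at most 1, so
$$\bE\sum_{|v|=i}r_v^p\le\Big(\frac4{1+\gamma p/2}\Big)^i\le2^{-i}$$
for large $p$. Following the nested blocks that contain a vertex gives $\omega_w(t)\le4\sum_{i\ge|w|}\max|Y_v|$, the maximum being over descendants $v$ of $w$ of generation $i$. Now apply Minkowski's inequality. For diameters, use spine lengths in place of label increments.
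\end{proof}

The sites form an irreducible multitype branching process with Malthusian parameter 1. By \cite[Section V.7]{AN}, the numbers of edges and of leaves of $B_w(t)$, multiplied by $e^{-t}$, converge a.s. to fixed multiples of a positive \emph{mass}. Its conditional mean is the weight of $w$ times $e^{-\beta_w}$. The blocks of generation $j$ along a spine have total expected mass $O((2\gamma/(1+\gamma))^j)$, so the sizes of the two sides converge separately. Spine lengths multiplied by $e^{-\gamma t}$ converge a.s. to positive limits. Given the tree, the increments along disjoint spines satisfy independent central limit theorems.

With Lemma \ref{moment}, this shows that the rescaled contour and label functions of all blocks converge jointly in distribution. We write $X$ for the limit, including all types and birth times. We keep the notation $B_w$, $\omega_w$, $H$ and $Z$ in the limit. Labels along spines are Brownian motions, and distinct branch points have distinct labels. By the Borel--Cantelli lemma, there is a constant $\kappa>0$ such that a.s.
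\begin{equation}\label{small}
\max_{|w|=j}\omega_w\le e^{-\kappa j}\quad\mbox{for all large $j$},\qquad\max_{|w|=j}r_w\to0.
\end{equation}
To \emph{normalise} $B_w$ is to shift its birth time and the label of its lower end to zero, which divides labels by $r_w$.

\begin{proof}[Proof of Proposition \ref{snake}]
The $n$th leaf appears at a time $\tau_n$ for which $ne^{-\tau_n}$ converges a.s. to the total mass. Spine lengths increase with time, so the proof of Lemma \ref{moment} also bounds the blocks at time $\tau_n$ on the event $\{\tau_n\le t\}$. The argument above therefore applies at the times $\tau_n$. The limit is a leaf block rescaled to unit mass, and its tree is identified by \cite[Corollary 3]{CFW}.
\end{proof}

We need two more facts about $X$. The first is the Poisson representation of the Yule process \cite[Section III.11]{AN}. Each subdivision of a spine edge of $B_w$ creates a leaf block. Given the limiting length of the spine, the positions $y$ and scales $r$ of these blocks form, independently on the two sides, Poisson processes with intensity
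\begin{equation}\label{poisson}
dy\;r^{-3}dr,\qquad0<r\le r_w.
\end{equation}

\begin{lemm}\label{regular}
For each $\eps>0$ there is $K$ such that a.s., for all large $j$, every word of length $j$ has at most $\eps j$ prefixes $v$ with $\omega_v>Kr_v$.
\end{lemm}
\begin{proof}
Fix a word with prefixes $w_0,\ldots,w_j$ and scales $r_0,\ldots,r_j$. For $l<j$, let $A_l$ be the sum of the oscillations of the children of $w_l$ other than $w_{l+1}$. Let $A_j=\omega_{w_j}$, so that $\omega_{w_i}\le\sum_{l\ge i}A_l$. Call $[i,l]$ bad if $A_l>K(1-e^{-1/p})e^{-(l-i)/p}r_i$. Given everything outside $B_{w_i}$, this has probability at most $C'_pK^{-p}(e/(1+\gamma p/2))^{l-i}$. For any $q>0$, this is at most $q^{l-i+1}$ if $p$ and then $K$ are large.

Each $i$ with $\omega_{w_i}>Kr_i$ starts a bad interval. Choosing from the left, we cover all such $i$ by disjoint bad intervals. There are at most $3^{j+1}$ families of disjoint intervals. So the assertion fails for a given $j$ with probability at most $4^j3^{j+1}q^{\eps j}$, which is summable for small $q$.
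\end{proof}

\subsection{Paths and distances in blocks}\label{paths}

Consider a labelled tree with integer contour times $s$ and labels $\ell(s)$. The \emph{column} at $s$ consists of the points $(s,h)$ with integer \emph{level} $h\le\ell(s)$. A \emph{path} is a sequence of the following moves, in either direction:
\begin{itemize}
\item a vertical move between $(s,h)$ and $(s,h-1)$, of duration 1;
\item a horizontal move between $(s,h)$ and $(s+1,h)$, allowed if $h<\ell(s)$, of duration 0;
\item a jump between $(s,\ell(s))$ and $(s',\ell(s'))$, where $s$ and $s'$ are the times just before the contour climbs an edge and just after it descends that edge, of duration 0.
\end{itemize}
Each horizontal move or jump uses one edge of the tree. For the whole tree, we also allow free moves at equal level between the first and last columns. An edge of $Q_n$ is then one vertical move followed by free moves. Hence a geodesic of $Q_n$ gives a path whose duration is its length.

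A path is \emph{simple} if it never returns to a column it has left. Replacing returns by vertical moves makes a path simple without increasing its duration or its range of levels. A path is \emph{forward} if $s$ never decreases. Because jumps are nested, we have the following.
\begin{enumerate}
\item[(P1)] A simple path from the left to the right port of a leaf or gap block is forward. Indeed, a first backward move would enter an interval whose two exits have been used.
\item[(P2)] A path between corners of two vertices visits a column of each vertex $v$ between them in the tree, necessarily at a level at most the label of $v$.
\item[(P3)] A forward path that stays below the labels of the end of a leaf block and of its ancestors cannot jump over that block.
\end{enumerate}

For a limiting block $B$, consider the points $(s,h)$ with $s$ in a side and $h\le Z_s$. Let $D_B^*$ be the largest pseudo-metric on these points for which
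\begin{itemize}
\item $(s,h)$ and $(s,h')$ are at distance at most $|h-h'|$;
\item $(s,h)$ and $(s',h)$ are at distance 0 if $[s,s']$ lies in a side and $h\le\min_{[s,s']}Z$;
\item $(s,Z_s)$ and $(s',Z_{s'})$ are at distance 0 if $d_H(s,s')=0$.
\end{itemize}
It is at least the difference of levels, and $D_B^*\le D_{B'}^*$ on any sub-block $B'$. For the whole tree, map $(s,h)$ to the first time, cyclically from $s$, at which $Z\le\max(h,\min Z)$. The pull-back of $D^*$ satisfies the three conditions, so it is bounded by every $D_B^*$. It also identifies $(0,h)$ with $(1,h)$.

As in \cite[Section 3]{LG07}, $d_n$ is bounded by the discrete analogue of $D^\circ$ plus 2, so $n^{-\gamma/2}d_n$ is tight. Let $(H,Z,D)$ be a subsequential limit. Then
\begin{equation}\label{sandwich}
D^{\rm cac}\le D\le D^*.
\end{equation}
The first inequality follows from (P2). For the second, we know that $D\le D^\circ$. If $d_H(s,s')=0$, then blocks of generation $j$ containing $s$ and $s'$ have a common end, since spines have positive length. Hence $D(s,s')\le4\max_{|w|=j}\omega_w\to0$.

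To prove Theorem \ref{main} it remains to show $D\ge D^*$. Uniform convergence of the distance functions then gives Gromov--Hausdorff convergence.

\subsection{The case $\gamma\ge2/3$}

\begin{proof}[Proof of Proposition \ref{geom}{\rm(a)} and of Theorem \ref{main} for $\gamma\ge2/3$]
For a leaf block $B$ and $x>0$, let $c_B(x)$ be the $D_B^*$-distance between the points of its two ports at depth $x$ below the label of its end. Then $c_B(x)\le2x1_{\{x\le\omega\}}$. So $J=\bE\int_0^\infty xc_B(x)dx$ is finite for a normalised leaf block.

Let $S_i$ be the maximal leaf blocks attached to the path from the root to the first leaf, with heights $y_i$, birth times $\beta_i$ and scales $r_i$. Let $W$ be the Brownian motion of labels along this path. We claim that
\begin{equation}\label{subadd}
c_B(x)\le\sum_ic_{S_i}(x+W(y_i))1_{\{W>-x\text{ on }[0,y_i]\}}.
\end{equation}
If $W$ stays above $-x$, only finitely many $S_i$ reach level $-x$. We cross these in turn and move horizontally between them. If $W$ first hits $-x$ at $y$, we do the same on both sides up to a height $y'<y$, and change sides at the point $y$. The extra cost tends to zero as $y'\uparrow y$, by continuity of $Z$.

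Brownian motion killed at zero has a symmetric kernel, and $x\mapsto x$ is invariant for it. Integrating (\ref{subadd}) against $x\,dx$ therefore gives
$$J\le J\,\bE\sum_ir_i^3=J\,\bE\sum_ie^{-3\gamma\beta_i/2}.$$
Comparing expected masses, $\bE\sum_ie^{-\beta_i}\le1$. Thus $J=0$ if $\gamma>2/3$.

Let $\gamma=2/3$ and suppose $J>0$. Then $\bP(c_B(x')>\eps)>0$ for some $\eps>0$ and all $x'$ in a set $A$ of positive measure. Fix $x$ and $k$. With positive probability, $k$ of the $S_i$, at distinct heights, have scale at least $1/2$ and contribute to (\ref{subadd}) at a normalised depth in $A$. Hence the right-hand side exceeds $k\eps/2$ with positive probability, while the left-hand side is at most $2x$. The integrated inequality is then strict and reads $J<J$. So again $J=0$, and by continuity $c_B\equiv0$ for all leaf blocks.

The proof of (\ref{subadd}) now shows that, at a level $h$ below the label of its lower end, a gap block is crossed at zero cost. So is either side of an inner block whose spine stays above $h$. If the spine reaches $h$, the two lower ports are joined at zero cost.

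Let $s<s'$ be ports of generation $j$ and $h<\min_{[[s,s']]}Z$. Follow the contour from $s$ to $s'$ through the blocks of generation $j$. Spines on $[[s,s']]$ stay above $h$. Every other inner block is first entered from below, and if its spine reaches $h$ we skip to its other lower port. This joins $(s,h)$ to $(s',h)$ at zero cost. Hence $D^*\le D^{\rm cac}$ on ports, and so everywhere. Both assertions follow from (\ref{sandwich}).
\end{proof}

\section{Routes and walls}

In this section and the next, $\gamma<2/3$.

\subsection{Limits of sets of paths}

A \emph{discrete route} in a block is a simple path from one port to another that uses only edges of the block. Cut it whenever it arrives at a port of generation $j$, leaving final vertical moves in the last piece. The pieces are routes in blocks of generation $j$, and we call them \emph{passages}. The route is its own passage of generation 0. By simplicity, it has at most three passages in any block.

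Multiply levels and durations by $e^{-\gamma t/2}$. The \emph{code} of a route records its duration, its 1-Lipschitz level function, and for each $j$ the ordered list of its passages. For each passage, the list gives the block, the two ports, the time interval, and whether it is forward, backward or neither. Codes lie in a locally compact product space, in which bounds on the duration and the initial level define compact sets. Let $\cR_w(t)$ be the closure of the set of codes for $B_w(t)$, with levels measured from the lower end.

The closed sets form a compact metrisable space in the Fell topology. Hence the joint laws $P_t$ of the rescaled labelled blocks, the birth times and $(\cR_w(t))_w$ are tight. Let $\fP$ be the compact set of their limit points as $t\to\infty$, for all initial types. Its members are laws of pairs $(X,(\cR_w)_w)$, and the law of $X$ depends only on the initial type. From now on, statements are made under an arbitrary law in $\fP$, and \emph{constants do not depend on this law}.

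Elements of $\cR_w$ are called \emph{routes}. We use Skorokhod's representation. Then every route is a limit of discrete routes along the chosen sequence, and all limit points of discrete routes are routes. In particular, passages of routes are routes. Routes can be reversed, or extended vertically at their ends, and consecutive forward routes can be concatenated.

\begin{lemm}\label{limit}
\begin{enumerate}
\item[\rm(a)] Condition on everything outside $B_w$, that is, on the types and birth times of $w$ and its ancestors and on all blocks disjoint from $B_w$, with their routes. Then the normalised block $B_w$, with its routes, has a law in $\fP$ that depends only on its type and on $\beta_w$.
\item[\rm(b)] Let $F_k$ be decreasing events that are closed in $(\cR_w)_w$ for each fixed $X$. If $P(\bigcap_kF_k)=0$ for all $P\in\fP$, then $\sup_{P\in\fP}P(F_k)\to0$.
\end{enumerate}
\end{lemm}
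\begin{proof}
(a) At time $t$ the conditional law is $P_{t-\beta_w}$. With probability at least $e^{-u}$, the initial site does not ring before time $u$. So $P_{t+u}$ is within $u$ in total variation of the image of $P_t$ under a dilation and time shift that tend to the identity as $u\to0$. Hence $t\mapsto P_t$ is asymptotically equicontinuous. Along a subsequence of the given sequence $t_k$, the laws $P_{t_k-\beta}$ converge locally uniformly in $\beta$, and we can pass to the limit.

(b) Otherwise there are $P^k\to P$ in $\fP$ with $P^k(F_k)\ge\eps>0$. The marginal of $X$ is fixed, so the convergence is stable, and the portmanteau inequality holds for sets with closed sections \cite{JM}. Thus $P(F_l)\ge\limsup_kP^k(F_l)\ge\eps$ for every $l$, a contradiction.
\end{proof}

We will apply (b) to events of the form that some route lies in a compact set determined by $X$. Such events are closed.

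For a route $\pi$ in $B$ with level function $h$, write $|\pi|$ for its duration, $V(\pi)$ for the total variation of $h$, and $\Delta(\pi)=|h(|\pi|)-h(0)|$. Write $D^*(\pi)$ for the $D_B^*$-distance between its endpoints. It is at most the sum of the same quantities over the passages of any generation. Moreover,
\begin{equation}\label{crude}
D^*(\pi)\le V(\pi)+4\omega(B).
\end{equation}
Indeed, two points on one side are within $2\omega(B)$ plus their level difference, and a route can only change sides by a jump at a point of the spine.

A route is \emph{flat} if $h$ is constant. It is an \emph{$L$-descent} if $h(u)-h(u')\ge(u'-u)/L$ for all $u<u'$. The \emph{depth} of a point in a leaf or gap block is the label of the end minus its level.

\subsection{Walls}

A normalised leaf block is an \emph{$(a,b,L)$-wall} if every route in it whose depths stay in $[a,b]$ has duration greater than $L$ and is not flat.

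\begin{prop}\label{wall}
For all $0<a<b$, $L>0$ and $\eps>0$ there is $p>0$ such that, with probability at least $p$, a normalised leaf block is an $(a,b,L)$-wall and has $\min Z\ge-b-\eps$.
\end{prop}
\begin{proof}
We work with discrete blocks and put $\rho_t=e^{\gamma t/2}$. The constants $M$, $t_0$ and $n_0$ are chosen below, and $t_M=(2/\gamma)\log M$. A \emph{row} of age $t$ over level $z$ consists of $n_0$ disjoint leaf blocks, each grown for time $t$, whose ends have labels in $[z+2\rho_t,z+3\rho_t]$. Its \emph{band} is $[z-\rho_t,z+\rho_t]$. A forward path \emph{crosses} the row if it has a passage in each of these blocks and stays in the band.

Put $\rho'=\rho_t/M$ and let $z'\in z+\rho'\{-M,\ldots,M\}$. Consider the leaf edges present in the blocks of the row after growth time $t_M$. Each grows into a leaf block of age $t-t_M$. Call it a \emph{candidate} for $z'$ if the final label of its end is in $(z'+2\rho',z'+3\rho')$ and all labels between this end and the end of the original block exceed $z'+\rho'$. This condition does not involve the interiors of the new blocks.

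A row of age in $[t_0,t_0+t_M)$ is \emph{thick} if one of its blocks has a label below the band. An older row is \emph{thick} if, for every $z'$, there are at least $8Mn_0$ candidates, and at least $2M$ of the $8M$ consecutive rows formed by the first $8Mn_0$ of them in contour order are thick.

\emph{Step 1: thick rows are costly.} Let $c=\min(1/(2M),1/\rho_{t_0+t_M})$. We claim that a crossing of a thick row has duration at least $c\rho_t$. For the youngest rows it needs a vertical move, since a forward path at constant level is stuck at the first vertex with that label. For older rows, a crossing of duration at most $\rho'/2$ stays in the band of some $z'$. By (P3) it crosses $2M$ thick rows in succession, so by induction its duration is at least $2Mc\rho'=2c\rho_t$.

The same induction shows that, if $t-it_M\ge t_0$, a crossing whose levels stay in an interval of length $\rho_tM^{-i}/2$ has duration at least $2^ic\rho_t$.

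\emph{Step 2: rows are thick with probability at least $3/4$.} In one leaf block, the expected number of leaf edges at time $t_M$ whose lower vertex has limiting height in $[1/C,C]$ is at least $c_1e^{t_M}=c_1M^{2/\gamma}$, for suitable $C,c_1$ and all large $M$. To see this, count those in the block of the first added leaf. A Brownian motion started in $[1,4]$ and run for such a height stays above $1/M$ and finishes in $(2/M,3/M)$ with probability at least $c_2M^{-2}$. So the limiting mean number of candidates per block is at least $c_1c_2M^{2/\gamma-2}$.

Since $\gamma<2/3$, we can fix $M$ so that this exceeds $17M$ and
$$(2M+1)\bP({\rm Bin}(8M,3/4)<2M)\le1/8.$$
By Fatou's lemma and compactness of $[1,4]$, there are $t_0$ and $K$ such that, for $t\ge t_0$, the number of candidates per block truncated at $K$ has mean at least $16M$, uniformly in $z'$ and the end label. Increase $t_0$ so that a block has a label below the band with probability bounded away from zero.

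Now take $n_0$ large. The youngest rows are then thick with probability at least $3/4$. For an older row, Chebyshev's inequality gives enough candidates for all $z'$ with probability at least $7/8$. For fixed $z'$ the $8M$ rows are conditionally independent, so the claim follows by induction on the age.

\emph{Step 3: the wall.} Let $\lambda=e^{-\gamma u/2}$ be small and $k=\lceil(L+2)/(c\lambda)\rceil$. A \emph{cherry} is an inner edge carrying exactly two leaf edges and nothing else. With positive probability, the tree at time $u$ has enough cherries to form, in contour order, $k$ \emph{layers}, each with $n_0$ cherries for every $z\in\lambda\bZ\cap[-b-\lambda,-a+\lambda]$. Select one leaf edge in each of these cherries.

Define a function on the limiting tree as follows. It is zero outside these cherries, decreases linearly to $z+5\lambda/2$ along the spine of each cherry for $z$, and is constant on the subtrees attached to that spine. It belongs to the Cameron--Martin space of $Z$. So, with probability bounded below for large $t$, the rescaled labels outside the selected blocks are within $\lambda/4$ of it.

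The selected blocks then form rows of age $t-u$. Independently, each row is thick and has rescaled oscillations at most $C\lambda$ with probability at least $1/2$, where $C$ does not depend on $\lambda$. Suppose this holds for all rows. For small $\lambda$, all rescaled labels are then at least $-b-\eps$.

Consider a forward route with rescaled depths in $[a-\lambda/2,b+\lambda/2]$. It passes the layers in turn. If its rescaled duration is at most $L+1$, it spends less than $c\lambda$ in some layer. There it stays in one band and, by (P3), crosses the corresponding row. This contradicts Step 1. Step 1 also shows that asymptotically flat routes at these depths have rescaled duration tending to infinity.

With probability bounded below, these discrete events occur infinitely often along the Skorokhod sequence. The limit then has the required properties.
\end{proof}

\begin{coro}\label{gap}
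Let $0<\delta\le1$. With probability tending to 1 as $\eps_0\downarrow0$, every route in a normalised gap block whose least depth $d$ is at most $\eps_0$ has duration at least $2d/\delta$.
\end{coro}
\begin{proof}
Let $e^{-\gamma(i+1)/2}\le d\le e^{-\gamma i/2}$. The route has a passage in every leaf block attached to the end. If its duration is less than $2d/\delta$, none of those born in $[i,i+1]$ is a $(1/2,2+4/\delta,4/\delta)$-wall. Their number grows exponentially in $i$, a.s., and they are walls independently with probability bounded below. Now sum over large $i$.
\end{proof}

\subsection{Gates and flat routes}

Give the spine of an inner block $B_w$ either direction, and let $\tau(x)$ be its first point with label $x$. Suppose the initial label is at least $z+\rho$. A \emph{$(z,\rho,L)$-gate} is a segment between $\tau(z+\rho)$ and $\tau(z+\rho/2)$ with the following two properties. Its labels lie in $[z+3\rho,z+4\rho]$. Its interior carries, on each side, a leaf block of scale in $[\rho/2,\rho]$ whose normalisation is a $(2,8,2L)$-wall.

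\begin{lemm}\label{gate}
\begin{enumerate}
\item[\rm(a)] A flat route at a level in $[z,z+\rho]$ cannot get past the gate. Nor can an $L$-descent from the initial end, while its level is at least $z$.
\item[\rm(b)] There is $p_L>0$ such that, if $2^{-i_0}\le r_w$ and the initial label is at least $z+2^{-i_0}$, then the probability that the spine reaches $z+2^{-n}$ but has no $(z,2^{-i},L)$-gate with $i_0\le i<n$ is at most $(1-p_L)^{n-i_0}$. Here $z$ is fixed relative to the initial label.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) By (P2), the descent is at level at most $z+\rho$ before it reaches the gate. At levels in $[z,z+\rho]$, a path can neither change sides in the gate nor jump over a wall. So it has a passage in one of the two walls, at normalised depths in $[2,8]$. This passage is flat or has normalised duration at most $2L$, which is impossible.

(b) Extend the Brownian motion and the Poisson processes (\ref{poisson}) to a half-line. Both are invariant under Brownian scaling, and by Proposition \ref{wall} the attached blocks are walls independently with probability bounded below. Apply the strong Markov property at the points $\tau(z+2^{-i})$.
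\end{proof}

A route is \emph{engaged} unless it joins the two ports of a side $I$ and has an endpoint at a level below $\min_IZ$. A route that is not engaged has $D^*(\pi)=\Delta(\pi)$. An engaged route visits a level in $[\min_BZ,\max_BZ]$, so the engaged codes of bounded duration form a compact set. A flat route is \emph{central} if both its ports are corners of one vertex whose label is the level of the route. In that case $D^*(\pi)=0$.

\begin{prop}\label{flat}
There is a constant $m_0$ such that a.s., for every level $h$ and every family of disjoint blocks, at most $m_0$ of them contain a flat route at level $h$ that is engaged and not central. Consequently $D^*(\pi)=0$ for every flat route.
\end{prop}
\begin{proof}
Call $h$ \emph{special} for $B$ if it is the label of a branch point of $B$ other than an end, or a minimum of $Z$ over a side attained away from the ends. In either case it is the minimum of $Z$ over one of countably many compact sets, determined by the tree, that avoid the ends of $B$. Some Cameron--Martin function equals 1 on such a set and 0 outside $B$. So this minimum has no atoms given the tree and the labels outside $B$. Therefore disjoint blocks a.s. have no common special value.

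Let $\pi$ be an engaged, non-central flat route in $B$ at a level $h$ that is not special, starting at an end $e$. If $h=Z_e$, then $\pi$ leads to the other end of a spine. This contradicts (P2), because Brownian motion goes below its initial value. So $h<Z_e$.

If $B$ has a spine that reaches $h$, let $y$ be the first point from $e$ at which it does. Otherwise $\pi$ stays on one side, and this side contains a point with label less than $h$. In that case let $y$ be the first point with label $h$ on the tree path from $e$ to that point. In both cases $y$ is interior to the spine of an inner sub-block $B'$ that does not touch the ends of $B$. Directed away from $e$, this spine starts above $h$ and reaches $h$.

Before $y$, it has no $(z,\rho,1)$-gate with $h\in[z,z+\rho]$. In the first case, $\pi$ would have to pass the gate in order to reach the other end or to change sides. In the second case, $\pi$ would have a passage in the walls of the gate, by (P3).

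Now fix $m$ disjoint inner blocks with disjoint directed spines that avoid the root, and integers $A$ and $i_0$ with $2^{-i_0}$ less than their scales. Given the tree, the labels on these spines are absolutely continuous with respect to independent Brownian motions started from Lebesgue measure. Suppose all the spines are as above for a common $h\in[-A,A]$, with initial labels in $[h+2^{-i_0},A]$. Then for every $n$, the event in Lemma \ref{gate}(b) occurs for all of them with $z=2^{-n}\lfloor2^nh\rfloor$. Under the product measure, the union over $z$ has measure at most $C2^n(1-p_1)^{m(n-i_0)}$. This tends to zero if $(1-p_1)^m<1/2$. There are countably many choices, so the first assertion holds with $m_0=m$.

At each generation, a flat route thus has at most $3m_0$ passages with $D^*>0$. The second assertion follows from (\ref{crude}) and (\ref{small}).
\end{proof}

\section{Convergence of the quadrangulations when $\gamma<2/3$}

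\subsection{Live passages and a Lipschitz bound}

Fix $0<\delta\le1$ and a route. A passage $\pi$ is \emph{settled} if $D^*(\pi)\le V(\pi)+\delta|\pi|$. It is \emph{live} if neither it nor any passage of an earlier generation containing it is settled. A block is live if it has a live passage. An unsettled passage in $B$ is engaged, and by (\ref{crude}) it satisfies
\begin{equation}\label{live}
|\pi|\le4\omega(B)/\delta,\qquad D^*(\pi)\le8\omega(B)/\delta.
\end{equation}

In the next proposition, \emph{nice} stands for an arbitrary measurable property of normalised blocks. Given $N$ and $\eta$, a block $B$ of generation $iN$ and scale $r$ is \emph{loud} if $\omega(B)\le r/\eta$ and one of its live passages contains a passage of duration at least $\eta r$ in a nice block of generation in $(iN,(i+1)N]$. Put $\eps=\kappa/12$.

\begin{prop}\label{key}
There are $N$, $\eta>0$ and $q>0$, depending on $\delta$, such that the following holds whenever blocks are nice with probability at least $1-q$ under every law in $\fP$. Almost surely, for all large $j$ and all routes, at most $e^{\kappa jN/2}$ live blocks of generation $jN$ have fewer than $\eps j$ loud strict ancestors.
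\end{prop}
\begin{proof}
Let $m_1=m_0+4$. Choose $N\ge12m_1/\eps$, then $q_0$ with $4^{N+1}q_0^\eps\le1$, and put $q=q_0/(9N)$.

Along a fixed word, a \emph{window} consists of the nested blocks of generations $iN,\ldots,(i+1)N$. Call the first one the top block and the last one the deep block, and let $r$ be the scale of the top block. The at most $3N$ children that branch off the word in the window are its \emph{siblings}. Removing the deep block splits them into at most two connected \emph{groups}. Label differences within a group do not depend on the deep block. The window is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] The top block has oscillation at most $r/\eta$.
\item[(G2)] All siblings are nice.
\item[(G3)] In each sibling that is a gap block, every route with least depth $d\le2\eps_0r$ has duration at least $2d/\delta$.
\item[(G4)] For each group and each $h$, at most $m_1$ siblings in the group contain an engaged route of duration at most $\eta r$ that starts within $9N\eta r$ of level $h$. In children of gap blocks, we count only routes starting at depth at least $\eps_0r$.
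\end{enumerate}

\emph{Most windows are good.} Condition (G2) fails with probability at most $q_0/3$. So does (G3) for small $\eps_0$, by Corollary \ref{gap}.

If (G4) fails for every $\eta>0$, compactness gives more than $m_1$ siblings with engaged routes of zero duration at a common level. By Proposition \ref{flat}, more than four of these routes are central. They lie at one vertex $v$, in siblings that are not children of gap blocks. But at most four such siblings have an end at $v$. At most three arise when $v$ is created, and one more when the word leaves $v$ from a leaf or inner block. By Lemma \ref{limit}(b), (G4) therefore fails with probability at most $q_0/3$ for small $\eta\le\eps_0$.

These bounds hold conditionally on everything outside the top block, and (G2)--(G4) are determined outside the deep block. So the probability that some word of length $jN$ has $\eps j$ windows violating one of them is at most $4^{jN}2^jq_0^{\eps j}\le2^{-j}$. Lemma \ref{regular} deals with (G1) when $\eta$ is small. Hence a.s., for large $j$, every word of length $jN$ has at most $2\eps j$ windows that are not good.

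\emph{A good window whose top block is not loud has at most $12m_1$ live siblings.} Inside the live passages of the top block, every passage in a sibling has duration less than $\eta r$. There are at most three passages in the top block and three in the deep block. So the sibling passages form at most six runs, each of duration at most $9N\eta r$.

The claim follows from (G4) once we check that no live passage in a sibling with a gap parent starts at depth less than $\eps_0r$. Suppose one does. The children of the parent are a gap, a leaf and a gap, in this order. So this passage, or an adjacent one, is in a gap sibling and has least depth $d\le2\eps_0r$. Let $\pi$ be the passage in the parent. Going through the end gives $D^*(\pi)\le V(\pi)+2d$, and (G3) gives $2d\le\delta|\pi|$. So $\pi$ is settled, a contradiction.

\emph{Counting.} The live blocks form a subtree of the 4-ary tree. Consider one of generation $jN$ with fewer than $\eps j$ loud strict ancestors. At most $3\eps jN+12m_1j\le4\eps jN$ of its ancestors have more than one live child. A walk that chooses uniformly among live children reaches it with probability at least $4^{-4\eps jN}$. So there are at most $4^{4\eps jN}\le e^{\kappa jN/2}$ such blocks.
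\end{proof}

\begin{coro}\label{lip}
There is a constant $K_0$ such that a.s. $D^*(\pi)\le K_0|\pi|$ for all routes in all blocks.
\end{coro}
\begin{proof}
Take $\delta=1$ and let all blocks be nice. Refine the route into passages, stopping at settled passages, in loud blocks, and at generation $jN$. A settled passage contributes at most twice its duration. By (\ref{live}), the live passages of a loud block $B$ contribute at most $24\omega(B)$, which is at most $24\eta^{-2}$ times their total duration. The remaining passages contribute at most $24e^{\kappa jN/2}e^{-\kappa jN}\to0$.
\end{proof}

Let $\cL$ be the set of times that lie in a live passage of every generation. Refining up to settled passages and applying Corollary \ref{lip} to the live ones, we obtain
\begin{equation}\label{reduce}
D^*(\pi)\le V(\pi)+\delta|\pi|+K_0\Leb(\cL).
\end{equation}
Call a passage \emph{long} if its block $B_w$ is nice and its duration is at least $\eta r_w$. Let $\cJ_i$ be the union of the time intervals of the live long passages of generations in $(iN,(i+1)N]$.

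\begin{coro}\label{many}
In the setting of Proposition \ref{key}, a.s. for all routes,
$$\liminf_{j\to\infty}\frac1j\sum_{i<j}\Leb(\cJ_i)\ge\frac{\eps\delta\eta^2}{12}\Leb(\cL).$$
\end{coro}
\begin{proof}
By (\ref{small}) and (\ref{live}), the live passages in the exceptional blocks of Proposition \ref{key} have total duration $o(1)$. Every other time in $\cL$ lies in live passages of at least $\eps j$ loud blocks of generations less than $jN$. The live passages in a loud block $B$ last at most $12\omega(B)/\delta$ in total. This is at most $12/(\delta\eta^2)$ times the duration of a long passage that makes $B$ loud.

For the loud blocks of generation $iN$, these long passages are disjoint. Those that are not live lie, apart from endpoints, in the live passages of generation $iN$ but outside $\cL$. Their total duration therefore tends to zero as $i\to\infty$.
\end{proof}

\subsection{Descents}

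\begin{prop}\label{descent}
For every $L\ge1$, a.s. every $L$-descent $\pi$ in every block satisfies $D^*(\pi)=\Delta(\pi)$.
\end{prop}

We begin with a normalised leaf block and forward $L$-descents from a fixed level $z_0<0$ on its left port $p_0$. The \emph{greedy list} $(p_i,z_i)$ of generation $j$ is defined as follows. Let $B$ be the block of generation $j$ with a side starting at $p_i$.
\begin{itemize}
\item If $B$ is inner, $p_i$ is its lower left port, and some forward $L$-descent in $B$ leads from $(p_i,z_i)$ to the lower right port, then $p_{i+1}$ is that port.
\item Otherwise $p_{i+1}$ is the other endpoint of the side.
\end{itemize}
In both cases $z_{i+1}$ is the highest final level of a forward $L$-descent in $B$ from $(p_i,z_i)$ to $p_{i+1}$. It is attained by compactness. In the second case such descents exist, since one can pass below the labels of $B$. The list stops at the right port of the leaf block.

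\begin{lemm}\label{greedy}
Every forward $L$-descent from $(p_0,z_0)$ to the right port visits each $p_i$, arriving at a level at most $z_i$. There is such a descent $\pi^*$ whose passages are given by the greedy lists at all generations.
\end{lemm}
\begin{proof}
Use induction on $i$, extending passages vertically at their start. The only case to check is when the greedy list turns back in an inner block while the given descent follows its left side. That descent must later follow the whole right side.

In discrete approximations, the turning descent jumps to the top of a column on the right side that belongs to a spine vertex. The given descent also visits this column. Follow the first path to this column, move down, and continue along the second. A limit point is a turning $L$-descent with the final level of the second passage. So this level is at most $z_{i+1}$.

Concatenation gives a descent that realises the list of generation $j$. Hence the list consists of exactly those ports of generation $j$ that all descents visit, with their highest arrival levels. The lists are therefore nested, and we take for $\pi^*$ a limit point of the concatenations.
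\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Fix $0<\delta\le1$ and take $N,\eta,q$ from Proposition \ref{key}.

\emph{Step 1: nice blocks.} A passage in a leaf block $S$ is \emph{$k$-regular} if it starts at a depth in $(r_S/k,kr_S)$. For a normalised block, consider the engaged forward $L$-descents with
\begin{equation}\label{witness}
\eta\le|\pi|\le4\omega/\delta,\qquad D^*(\pi)\ge\Delta(\pi)+\delta|\pi|.
\end{equation}
Call the block nice if $\omega\le k$ and each of these descents has a $k$-regular passage in a leaf block of generation at most $k$ and scale at least $1/k$.

If this fails for all $k$, compactness gives a forward descent satisfying (\ref{witness}) whose passages in leaf blocks all start at depth zero. In a leaf or gap block, the descent then starts at depth zero, so $D^*(\pi)=\Delta(\pi)$. In an inner block, it cannot follow a whole side of a sub-block of the spine, since the Brownian labels on that part of the spine would be monotone. So it turns back within the lowest block of every generation, and (\ref{crude}) again gives $D^*(\pi)=\Delta(\pi)$.

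Both conclusions contradict (\ref{witness}). By Lemma \ref{limit}(b), we can fix $k$ so that blocks are nice with probability at least $1-q$.

\emph{Step 2: resampling.} Call a passage $\pi$ of $\pi^*$ \emph{costly} if $D^*(\pi)>(1+\delta)\Delta(\pi)$. Live passages are costly. Let $\cC$ be the set of levels that lie in the open level interval of a costly passage at all sufficiently large generations. For a leaf block $S$ passed by $\pi^*$, let $z_S$ be the entry level. Put
$$U_j=\sum_S\Leb(\cC\cap[z_S,z_S+r_S]),$$
where the sum is over the leaf blocks of generation $j$ in which $\pi^*$ has a $k$-regular passage.

The greedy lists up to the left port of $S$ are determined outside $S$. Hence so are the presence and the value of the term for $S$. Let $U_j'$ be the part of the sum from blocks whose normalisation is a $(1/k,k+1,L(k+1))$-wall with $\min Z\ge-k-1-\delta/2$. Lemma \ref{limit}(a) and Proposition \ref{wall} give $\bE U_j'\ge p\,\bE U_j$ for a constant $p>0$.

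In such a block the passage must finish at a normalised depth greater than $k+1$. So it covers the levels in $(z_S-r_S,z_S)$. Going below the labels of $S$ shows that it has $D^*\le\Delta+\delta r_S$, so it is not costly.

These level intervals are disjoint. Thus $U_j'=\int f_j(z)dz$, where $f_j$ equals $\Leb(\cC\cap[z_S,z_S+r_S])/r_S$ on $(z_S-r_S,z_S)$ and vanishes off these intervals. For $z\in\cC$, we have $f_j(z)=0$ for large $j$. For almost every $z\notin\cC$, we have $f_j(z)\to0$ by Lebesgue's density theorem. Also $f_j\le1$, and $f_j$ is supported in $[z_0-\omega,z_0]$, where $\omega$ is the oscillation of the initial block. Dominated convergence gives $\bE U_j'\to0$, and hence
\begin{equation}\label{Uzero}
\bE U_j\to0.
\end{equation}

\emph{Step 3: leaf blocks.} A live long passage of $\pi^*$ in a block of scale $r$ has duration at most $4kr/\delta$. By Step 1, it contains a $k$-regular passage in some $S$ with $r/k\le r_S\le r$. Call it dense if $\Leb(\cC\cap[z_S,z_S+r_S])\ge r_S/2$. Each $S$ serves at most $k+1$ long passages. So the dense passages contribute at most $C\sum_{iN<j\le(i+1)N+k}U_j$ to $\Leb(\cJ_i)$.

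The level function of $\pi^*$ is bi-Lipschitz, so it maps almost every time in $\cL$ to a density point of $\cC$. Such a time lies in only finitely many live long passages that are not dense. A time outside $\cL$ lies in only finitely many live passages. So the remaining contribution to $\Leb(\cJ_i)$ tends to zero.

By (\ref{Uzero}), the Ces\`aro means of $\Leb(\cJ_i)$ therefore tend to zero a.s. along a subsequence. Corollary \ref{many} gives $\Leb(\cL)=0$. Letting $\delta\downarrow0$ in (\ref{reduce}) yields $D^*(\pi^*)=\Delta(\pi^*)$.

This holds simultaneously for all rational $z_0<0$. Let any forward $L$-descent lead from level $x<0$ to level $y$; the case $x=0$ is trivial. For rational $z_0\in(x,0)$, Lemma \ref{greedy} shows that $\pi^*$ finishes at some level $z\ge y$. So the distance between the endpoints is at most $(z_0-x)+(z_0-z)+(z-y)$, which tends to $x-y$ as $z_0\downarrow x$. Backward descents are treated by exchanging left and right in this argument.

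\emph{Step 4: other blocks.} Let $\pi$ be an $L$-descent in a gap or inner block. By Step 3, its passages in leaf blocks are settled. So for $u\in\cL$, the nested live blocks at time $u$ are either eventually gap blocks at one vertex, or all on the spine. By (\ref{live}), the level $h(u)$ is the label of the point to which they shrink. The first case gives countably many levels.

In the second case, direct the spine away from the end at which $\pi$ starts. By Lemma \ref{gate}(b) and Fubini's theorem, a.s. almost every level $z$ below the initial label that the spine reaches has a $(z,\rho,L)$-gate before $\tau(z)$. If $h(u)=z$, the blocks shrink to a point at or beyond $\tau(z)$. Then $\pi$ has passed the gate by time $u$, contrary to Lemma \ref{gate}(a).

Hence $h(\cL)$ is a null set, and so is $\cL$. We conclude by (\ref{reduce}).
\end{proof}

\subsection{General routes and the proof of Theorem \ref{main}}

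\begin{theo}\label{variation}
Almost surely, $D^*(\pi)\le V(\pi)\le|\pi|$ for all routes in all blocks.
\end{theo}
\begin{proof}
By Propositions \ref{flat} and \ref{descent} and reversal, every route with an affine level function has $D^*(\pi)=\Delta(\pi)$.

Fix $\delta$ and take $N,\eta,q$ from Proposition \ref{key}. Now call a normalised block nice if no engaged route satisfying (\ref{witness}) has its level function uniformly within $|\pi|/k$ of an affine function. By compactness, failure for all $k$ would give an affine route with $D^*(\pi)>\Delta(\pi)$. By Lemma \ref{limit}(b), we can fix $k$ so that blocks are nice with probability at least $1-q$.

Take any route, and a time $u$ at which its level function is differentiable. The live passages containing $u$ have durations tending to zero, so eventually each is within $|\pi|/k$ of affine. A live long passage satisfies (\ref{witness}) after normalisation, so only finitely many of them are long. Since almost every $u$ is such a time, $\Leb(\cJ_i)\to0$. Corollary \ref{many} gives $\Leb(\cL)=0$, and we let $\delta\downarrow0$ in (\ref{reduce}).
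\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\gamma<2/3$]
We first pass from fixed time to fixed size. Let $t=\log n$, and let $E_n$ be the event that there are $n$ leaves at time $t$. The total rate depends only on the number of leaves, so given $E_n$ the tree is distributed as $T_n$.

Sites of total weight $\theta$ produce $k$ insertions in time $u$ with probability
$$\frac{\Gamma(k+\theta)}{k!\,\Gamma(\theta)}e^{-u\theta}(1-e^{-u})^k.$$
In particular $\bP(E_n)\ge c/n$. Fix a block of generation 1, and consider the event that it is born before time $1/\zeta$ and has at most $(1-\zeta)n$ insertions. On this event, the conditional probability of $E_n$ given the first split and this block is at most $C_\zeta/n$.

Given $E_n$, the first splitting time is tight, by the same formula. The proportion of insertions in the block converges to a beta variable, as in P\'olya's urn. So the event has conditional probability close to 1 when $\zeta$ is small.

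It follows that every subsequential limit law of this block and its routes under $\bP(\,\cdot\,|\,E_n)$ is absolutely continuous with respect to an unconditioned limit law. Theorem \ref{variation} thus holds in all blocks of generation at least 1, for every subsequential limit of $T_n$.

Take such a limit jointly with $(H,Z,D)$, and let $s,s'$ be ports of generation $j\ge1$. A geodesic of $Q_n$ between the corresponding vertices gives a simple path. This path consists of a bounded number of passages of generation $j$, vertical runs, and at most one move between the first and last columns. Along a subsequence all pieces converge, and their limiting durations sum to at most $D(s,s')$.

By Theorem \ref{variation} and Section \ref{paths}, the pull-back of $D^*$ between the endpoints of each piece is at most its duration. So $D^*(s,s')\le D(s,s')$. Ports are dense, and with (\ref{sandwich}) we obtain $D=D^*$.
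\end{proof}

\section{Further results on the limiting spaces}

\subsection{Dimension and the proof of Proposition \ref{geom}}

\begin{proof}[Proof of Proposition \ref{geom}{\rm(b)} and {\rm(c)}]
Both statements are invariant under scaling, so we may work with the limiting leaf block.

(b) The first spine above the root reaches some rational $z<0$. By Lemma \ref{gate}(b), it has infinitely many gates before $\tau(z)$. Let $S_1,S_2,S_3$ be the left walls of three of them, in contour order. They reach level $z$, as otherwise they would contain flat routes at that level. Let $s$ and $s'$ be the first times in $S_2$ and $S_3$ with label $z$.

Suppose $D^*(s,s')=0$. The upper bound in (\ref{sandwich}), whose proof also applies at fixed times, gives discrete paths of vanishing rescaled duration between the left ports of $S_2$ and $S_3$, near level $z$. These paths cannot jump at the spine between $S_1$ and $S_3$. So they have a passage in $S_1$ or $S_2$, which is impossible for walls. Hence $D^*(s,s')>0$.

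On the other hand, the tree path from $s$ to $s'$ has labels at least $z$, and $Z-\min Z$ is the $D^*$-distance to a point of minimal label. In a rooted $\bR$-tree, two points of equal height that are joined by a path staying at or above that height coincide. So $\cS^{\alpha,\gamma}$ is not an $\bR$-tree.

(c) The descendants of the sites present at time $u$ cover the space. The expected number of these sites is $O(e^u)$. By Lemma \ref{moment}, each of these sets has $D^*$-diameter with $d$th moment $O(e^{-\gamma ud/2})$. So the dimension is at most $2/\gamma$.

For the lower bound, let $U$ be a uniform contour time. Lebesgue measure projects to the limit of the leaf measures, which is the mass measure of the fragmentation tree \cite{HM}. The mass of the fragment containing $U$ is a time change of $e^{-\xi_v}$, where $\xi$ is a subordinator of finite mean \cite[Section 3.5]{CFW}. The remaining distance to $U$ is a constant multiple of $\int_v^\infty e^{-\gamma\xi_x}dx$. By the strong law of large numbers, the fragment above the ancestor at distance $x$ from $U$ has mass $x^{1/\gamma+o(1)}$ as $x\downarrow0$.

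On this last stretch of length $x$, the Brownian labels a.s. fall at least $x^{1/2+o(1)}$ below $Z_U$. Since $D^*\ge D^{\rm cac}$, the ball of radius $\rho$ around $U$ has mass at most $\rho^{2/\gamma+o(1)}$. The mass distribution principle completes the proof.
\end{proof}

\subsection{Uniform quadrangulations}

We close with a remark that is not used above. Take $\alpha=\gamma=1/2$ and contract the root edge and all right edges of $T_n$. This gives a uniform plane tree with $n-1$ edges, so uniform increments on the left edges give a uniform pointed quadrangulation.

Our argument adapts to this model with three changes. The type of a site also records whether it is a left edge. Horizontal moves along contracted edges are allowed at all levels. The label variance per unit length becomes $1/3$. One recovers in this way the theorem of \cite{LG13,Mie} for quadrangulations, from R\'emy's growth rule.

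\end{document}
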